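\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\on}{\operatorname}
\newcommand{\cB}{{\cal B}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cI}{{\cal I}}
\newcommand{\cJ}{{\cal J}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cT}{{\cal T}}
\newcommand{\cV}{{\cal V}}
\newcommand{\cW}{{\cal W}}
\newcommand{\cX}{{\cal X}}
\newcommand{\cY}{{\cal Y}}
\newcommand{\cZ}{{\cal Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\OO}{{\mathbb O}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\Qlb}{\bar{\mathbb Q}_\ell}
\newcommand{\Sp}{\on{Sp}}
\newcommand{\SO}{\on{SO}}
\newcommand{\GL}{\on{GL}}
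\newcommand{\Hom}{\on{Hom}}
\newcommand{\HOM}{{\cal H}om}
\newcommand{\Sym}{\on{Sym}}
\newcommand{\Ker}{\on{Ker}}
\newcommand{\Aut}{\on{Aut}}
\newcommand{\RG}{\on{R\Gamma}}
\newcommand{\Bun}{\on{Bun}}
\newcommand{\Whit}{\on{Whit}}
\newcommand{\WF}{\on{WF}}
\newcommand{\CT}{\on{CT}}
\newcommand{\Av}{\on{Av}}
\newcommand{\Res}{\on{Res}}
\newcommand{\rk}{\on{rk}}
\newcommand{\tr}{\on{tr}}
\newcommand{\pr}{\on{pr}}
\newcommand{\act}{\on{act}}
\newcommand{\dimrel}{\on{dim.rel}}
\newcommand{\D}{\on{D}}
\renewcommand{\H}{\on{H}}
\newcommand{\iso}{\,\widetilde\to\,}
\newcommand{\s}[1]{\langle #1\rangle}
\newcommand{\QED}{$\square$}
\newcommand{\Step}[1]{\par\smallskip\noindent{\bf Step #1.}}

\newtheorem{Lm}{Lemma}
\newtheorem{Th}{Theorem}
\newtheorem{Pp}{Proposition}
\newtheorem{Cor}{Corollary}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
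\newenvironment{Prf}{\par\noindent{\it Proof }}{\QED\par\medskip}

\begin{document}

\title{Theta correspondence and generalized Whittaker functors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

In this paper we compute the Whittaker coefficients of all types, degenerate or not, of the global geometric theta lifting, for every irreducible dual pair $(H,G)$ and in every level. Let $X$ be a smooth projective connected curve over an algebraically closed field $k$ of characteristic $p>2$. The theta lifting is a functor $F$ from $\ell$-adic complexes on $\Bun_H$ to complexes on $\Bun_G$. V.~Lafforgue and S.~Lysenko established in \cite{LL1} an isomorphism
\begin{equation}
\label{LL}
\Whit_G\circ F\iso\Whit_H
\end{equation}
for the three series $(\SO_{2n},\Sp_{2n})$, $(\Sp_{2n},\SO_{2n+2})$ and $(\GL_n,\GL_{n+1})$. Here $\Whit_G$ is the first Whittaker coefficient of an unramified sheaf. It corresponds to the principal nilpotent orbit and to a character with trivial conductor.

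We allow $(H,G)$ to be two general linear groups, or an orthogonal and a symplectic group in either order, with no relation between the ranks. The symplectic group becomes metaplectic when its partner is odd orthogonal. Let $M$ be the symplectic representation defining the pair. A cocharacter $\lambda$ of $G$ gives a functor $\Whit_\lambda$, which collects the Fourier coefficients along $\fg_{\ge2}$ with respect to all the characters $f\in\fg_{-2}$. Our main result (Theorem~\ref{Th1}) is an explicit filtration of $\Whit_\lambda\circ F$ with graded pieces of the form $T\circ\Whit_{\lambda'}$. Here $\lambda'$ is a cocharacter of $H$, and $T$ is the integral transform given by the two moment maps $\fg_{-2}\gets M_{-1}\to\fh_{-2}$ and by the theta sheaf of $M_0$.

If $f$ is attached to a nilpotent orbit $\OO\subset\fg$ and has trivial conductor, at most one piece survives. For every $\OO$ we find that $\Whit_\OO\circ F$ vanishes for reasons of rank, or else that there is an isomorphism
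$$
\Whit_\OO\circ F\iso F^\flat\circ\Whit_{\OO'}
$$
(Theorem~\ref{Th2}). The Young diagram of $\OO'$ is that of $\OO$ without its first column, completed by rows of length one, and $F^\flat$ is a theta lifting between the reductive centralizers. The principal orbit gives back (\ref{LL}), with two metaplectic analogs and an answer in all other ranks (Section~\ref{principal}). Allowing $f$ to have zeros, we show that $F(\cF)$ can have a coefficient of type $\OO$ only if $\cF$ has one of type $\OO'$. When no row has to be added, we give a necessary and sufficient condition which involves only the unramified lift (Theorem~\ref{Th3}).

The functor $\Whit_G$ normalizes the geometric Langlands functor \cite{GR}, and (\ref{LL}) was conceived as a companion to the Hecke property of $F$ (\cite{L3}; see \cite{Me} for the derived local theory). However, $\Whit_G$ kills all the theta lifts once $G$ is large compared with $H$. To see these sheaves one needs the coefficients attached to smaller orbits. Lysenko \cite{L4} uses such coefficients to define a filtration of the automorphic category, and Theorem~\ref{Th3} describes the effect of $F$ on it.

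Several parts of the picture are classical for representations and functions. The constant terms of theta lifts are due to Rallis \cite{R} and Kudla \cite{K}. The passage from $\OO$ to $\OO'$ and the local form of Theorem~\ref{Th2} are due to Gomez and Zhu \cite{GZ,Z}, and its form for automorphic functions to Wang \cite{W}. The linear algebra of Lemma~\ref{linear} is essentially theirs. We know no reference for Theorem~\ref{Th1} in general, even for functions. For sheaves, besides \cite{LL1}, some cases of small rank are in \cite{L2,L5}.

As in \cite{LL1}, we start from a Schr\"odinger model and discard the strata on which a non-trivial character is integrated. We then change the polarization on each remaining stratum, which avoids any induction and any hypothesis on $f$. For this we need the Schr\"odinger models of the extended theta sheaf of \cite{LL2} for arbitrary isotropic subbundles. They are given by Proposition~\ref{models}, which in particular proves the conjecture stated in (\cite{LL2}, Section~2.2). We treat only groups defined over $k$, and we prove nothing about the spectral side.

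\medskip
{\scshape Notation.} Write $\Omega$ for the canonical bundle of $X$ and fix a square root $\Omega^{1/2}$. We use $\Qlb$-sheaves, $\ell\ne p$, and drop the Tate twists. Let $\cL_\psi$ be a non-trivial Artin--Schreier sheaf, and $\cL_\psi(c)$ its inverse image under a function $c$. As in \cite{LL1}, $\D^\prec(S)$ consists of the constructible complexes which are bounded above on each open substack of finite type, and $\D^-(S)_!$ of those among them which are extended by zero from such a substack. Inverse images under evident maps are often omitted. For a map of smooth stacks, $\dimrel$ is the difference of the dimensions. A filtration of a complex is a finite sequence of maps $0=K_0\to\dots\to K_n$ ending with it, and its graded pieces are the cones.

For a vector bundle $\cE$ on $S\times X$ let $\Bun_\cE\to S$ be the stack of $\cE$-torsors, of relative dimension $-\chi(\cE)$. An {\it affine fibration} is a composition $q$ of torsors under such stacks. We set $\Av_q=q_![2\dimrel q]$, so that $\Av_q\circ q^*\iso\on{id}$. Since $p\neq2$, every $\mu_2$-torsor descends along $q$. We constantly use the following consequence of Serre duality.
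\begin{itemize}
\item[(O)] For $v\in\Hom(\cE,\Omega)$, the average of $\cL_\psi(\s{v,\cdot})$ along $\Bun_\cE\to S$ is the constant sheaf on the closed substack $v=0$.
\end{itemize}

\section{Theta functors}

\subsection{The extended theta sheaf}

A symplectic bundle over a stack $S$ is a vector bundle $\cM$ on $S\times X$ with a non-degenerate form $\Lambda^2\cM\to\Omega$. An {\it orientation} of $\cM$ is a square root of $\det\RG(X,\cM)$. An orthogonal sum of oriented bundles is oriented. For an isotropic subbundle $\cI$ one has
$$
\det\RG(X,\cM)\iso\det\RG(X,\cI)^{2}\otimes\det\RG(X,\cI^\perp/\cI),
$$
so an orientation of $\cM$ gives one of $\cI^\perp/\cI$. These isomorphisms are transitive up to constant signs, which do not affect the isomorphism class of an orientation.

Let $\cH(\cM)=\cM\times\Omega$ with the law $(x,z)(x',z')=(x+x',z+z'+\frac12\s{x,x'})$. For $\cM$ oriented and a right $\cH(\cM)$-torsor $\cT$, let $\theta(\cT)$ be the inverse image on $S$ of the extended theta sheaf $\Aut^e_\psi$ of (\cite{LL2}, Section~2.2). We shift the latter to place it in degree zero at the generic point of the universal stack. By its definition, twisting $\cT$ by an $\Omega$-torsor of class $c\in\H^1(X,\Omega)$ tensors $\theta(\cT)$ by $\cL_\psi(c)$, and twisting the orientation by a $\mu_2$-torsor tensors it by the corresponding sign local system. For $\cM=0$ these two rules define $\theta(\cT)$. If $\cT$ is trivial we write $\theta(\cM)$.

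For $\cI$ isotropic let $\pr:\cR_\cI\to S$ classify the reductions $\sigma$ of $\cT$ to the subgroup $\cI^\perp\times\Omega$. The quotient of $\sigma$ by $\cI$ is an $\cH(\cI^\perp/\cI)$-torsor $\cT_\sigma$. Define a complex on $\cR_\cI$ by
$$
\theta_\cI=\theta(\cT_\sigma)[-\chi(\cI)].
$$

Let $D$ be an effective divisor on $X$ and $a$ a section of $\cM(D)/\cM(-D)$. Among the sections of $\cH(\cM)$ with poles on $D$, the coset $\cT^a=(\tilde a,0)\cH(\cM)$ does not depend on the local lifting $\tilde a$ of $a$. So it is a torsor. A reduction of $\cT^a$ is the same as a section $\sigma$ of $(\cM/\cI^\perp)(D)$ having the same polar part as $a$. It consists of the $(x,z)\in\cT^a$ such that $x$ lifts $\sigma$.

\begin{Pp}
\label{models}
{\rm(i)} For any isotropic subbundle $\cI$ one has $\theta(\cT)\iso\pr_!\theta_\cI$.

{\rm(ii)} If $\cM=\cM_1\oplus\cM_2$ as oriented symplectic bundles and $\cT$ is induced from a pair of torsors $\cT_1,\cT_2$, then $\theta(\cT)\iso\theta(\cT_1)\otimes\theta(\cT_2)$.
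\end{Pp}

Call a lagrangian subbundle $\cL$ {\it negative} if $\H^0(X,\Sym^2\cL)=0$. We start from two published results.
\begin{itemize}
\item[(a)] Statement (i) holds for negative lagrangians (\cite{LL2}, Proposition~1). In {\it loc.cit.}\ a reduction $\sigma$ appears as a splitting of an extension $\bar\cL$ of $\cL$ by $\Omega$, and the class of $\cT_\sigma$ as the pairing of $\sigma\otimes\sigma$ with an extension of $\Omega$ by $\Sym^2\bar\cL$.
\item[(b)] For $\cT$ trivial and any lagrangian $\cL$, the complex $\pr_!\theta_\cL$ is the inverse image of the theta sheaf $\Aut$ of \cite{L1}, placed generically in degree zero (\cite{L2}, Proposition~1; see also \cite{LL1}, Section~2).
\end{itemize}
Over any field containing $k$, a symplectic bundle $\cM$ has a negative lagrangian. Indeed, $\cM$ is generically isometric to $\cM^0=k^{2n}\otimes\Omega^{1/2}$, so $\cM\subset\cM^0(D)$ for some $D$. Choose a lagrangian $\cL^0\subset\cM^0$ which is a sum of line bundles of degree $<-\deg D$, and take $\cM\cap\cL^0(D)$. The stack of negative lagrangians is smooth over $S$, so they exist locally in the smooth topology. In particular the stalks of $\theta(\cM)$ are quadratic Gauss sums, hence of rank one.

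\medskip
\begin{Prf}{\it of Proposition~\ref{models}.}
Let $S$ be smooth and connected, and let $\cH_S\to S$ be the stack of all $\cH(\cM)$-torsors. For a lagrangian $\cL$ write $K_\cL=\pr_!\theta_\cL$, a complex on $\cH_S$.

\Step{1} {\it The complex $K_\cL[\dim\cH_S]$ is perverse, and it is the intermediate extension from the preimage of any non-empty open substack of $S$.}

This is local on $S$. Take $D$ so large that $\H^1(X,\cM(D))$ and $\H^0(X,(\cM/\cL)(-D))$ vanish. Let $A$ and $A_\cL$ be the vector bundles on $S$ of sections of $\cM(D)/\cM(-D)$ and $\cL(D)/\cL(-D)$. Write $A=A'\oplus A_\cL$. The residue identifies $A/A_\cL$ with $A_\cL^*$. Twisting $\cT^a$ by $\Omega$-torsors gives a smooth surjection $A\times\Bun_\Omega\to\cH_S$, so it is enough to study $K_\cL$ on $A$.

Let $c(a,\sigma)$ be the class of $\cT^a_\sigma$. For $l\in A_\cL$, left multiplication by $(\tilde l,-\frac12\s{\tilde l,\tilde a})$ carries $\cT^a$ to $\cT^{a+l}$ near $D$. With the appropriate sign for the residue, this gives
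$$
c(a+l,\sigma)=c(a,\sigma)+\Res\s{l,\sigma-a/2}.
$$
The pairs $(a,\sigma)$ with $a\in A'$ form a vector bundle of rank $\rk A'-\chi(\cL)$, and $(a,\sigma-a/2)$ embeds it into $A'\oplus A_\cL^*$. Thus $K_\cL|_A[\dim A]$ is the partial Fourier transform of a rank one local system on this subbundle, placed in perverse degree zero. It is therefore irreducible, and non-zero above each point of $S$. The claim follows.

\Step{2} {\it For two lagrangians one has $K_\cL\iso K_{\cL'}$.}

By Step~1 we may shrink $S$ and assume $\dim\H^0(X,\cM)$ constant. For $e\in\H^0(X,\cM)$, left multiplication by $(e,0)$ identifies $\cT^a$ with its twist by an $\Omega$-torsor of class $\Res\s{e,a}$. So the stalks of both complexes at $\cT^a$ vanish unless this linear form in $e$ is zero. Hence they are supported on the closed substack where the class of $\cT$ in $\H^1(X,\cM)$ vanishes. The map from $S\times\Bun_\Omega$ to this substack is smooth and surjective with connected fibres, so the shifted inverse image is fully faithful on perverse sheaves. By (b), both complexes pull back to $\Aut\boxtimes\cL_\psi$.

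\Step{3} It suffices to prove (i) on $\cH_S$, where $S$ is a connected component of the smooth stack classifying an oriented $\cM$ with $\cI$. Choose negative lagrangians $\cL'\subset\cM$ and $\cL/\cI\subset\cI^\perp/\cI$ after a smooth base change. By (a), the two sides become $K_{\cL'}$ and $K_\cL$. So both have the property of Step~1.

Adding a deep level structure and a trivialization of the orientation line, we find a smooth irreducible scheme $S'$ with a smooth map $S'\to S$ whose non-empty fibres are irreducible. The two lagrangians exist at the generic point of $S'$, hence on $S'$ after shrinking it. By Step~2 the two sides are isomorphic over $S'$. By full faithfulness they are isomorphic over its image in $S$, and by Step~1 over $S$.

For (ii) argue in the same way with negative lagrangians $\cL',\cL_1,\cL_2$ in $\cM,\cM_1,\cM_2$. The two sides become the inverse images of $K_{\cL'}$ and $K_{\cL_1\oplus\cL_2}$ under the smooth map $(\cT_1,\cT_2)\mapsto\cT$.
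\end{Prf}

\begin{Rem}
\label{Aut}
The complex $\theta(\cM)$ is the inverse image of $\Aut$, normalized as in (b). Indeed, $\Aut$ is the sum of two intermediate extensions of rank one local systems, from the strata where $\dim\H^0(X,\cM)$ is $0$ and $1$. By (a) and (b) the universal $\theta(\cM)$ is isomorphic to $\Aut$ over any base carrying a negative lagrangian. So it has the same form, and the local systems agree by the argument of Step~3 applied to these two strata.
\end{Rem}

\subsection{Dual pairs}
\label{pairs}

Let $R$ be $k$ with the trivial involution, or $k\times k$ with the exchange of factors. Let $W,V$ be free $R$-modules of finite rank with non-degenerate forms, one hermitian and the other skew-hermitian. Let $G,H$ be their respective isometry groups. For $R=k$ one is orthogonal and the other symplectic, and for $R=k\times k$ both are general linear groups.

Set $M=\Hom_R(W,V)$, with the action $(g,g')x=g'xg^{-1}$. Define adjoints by $(xw,v)=(w,x^*v)$. For $x\in M$ one has $x^{**}=-x$, so $x^*x\in\fg$ and $xx^*\in\fh$. Taking traces over $k$, we get the symplectic form $\s{x,y}=\tr(x^*y)$ on $M$, and the non-degenerate form $\kappa(\xi,\xi')=\frac12\tr(\xi\xi')$ on $\fg$ and on $\fh$.

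Fix a divisor $D\ge0$. From now on $\Bun_G$ and $\Bun_H$ classify torsors trivialized on $2D$. They carry the bundles $\cW$ and $\cV$, and their product carries the symplectic bundle $\cM=\HOM_R(\cW,\cV)\otimes\Omega^{1/2}$.

For $R=k\times k$, an idempotent of $R$ gives a lagrangian of $\cM$, hence an orientation. For $R=k$ write $\cM=\cE_o\otimes\cE_s$, with $\cE_o$ orthogonal and $\cE_s$ symplectic with values in $\Omega$. By Deligne's Riemann--Roch formula (\cite{De}; cf.\ \cite{L3}, Lemma~1),
$$
\det\RG(X,\cM)\iso\det\RG(X,\cE_o)^{\rk\cE_s}\otimes\det\RG(X,\cE_s)^{\rk\cE_o}
$$
up to a constant line. This orients $\cM$ if $\rk\cE_o$ is even. If it is odd, we include an orientation of $\cE_s$ in the definition of all the stacks attached to the symplectic group, and consider only the complexes on which $-1\in\mu_2$ acts by $-1$. This convention also makes sense when only the graded bundle of a filtration on $\cE_s$ is given. Thus $\cM$ is always oriented.

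The level structures identify the space of sections of $\cM(D)/\cM(-D)$ with a fixed vector space $A$.

\begin{Def}
Let $\Theta=\theta(\cT^a)$, a complex on $\Bun_G\times\Bun_H\times A$. The theta lifting $F:\D^-(\Bun_H)_!\to\D^\prec(\Bun_G\times A)$ is
$$
F(\cF)=\pr_!(\Theta\otimes\cF)[\dim\Bun_G].
$$
\end{Def}

Classically, $\Theta$ is the family of theta series of the Heisenberg translates of the unramified vector. These translates span the Weil representation as $D$ grows. For special orthogonal groups we compose $F$ with the direct or inverse image under $\Bun_{\SO}\to\Bun_{\on{O}}$. For $D=0$, Remark~\ref{Aut} and Proposition~\ref{models} show that we recover the functors used in \cite{LL1}, with the same shifts, after a twist by $\Omega^{\pm1/2}$.

Let $\sigma$ be a reduction of $\cT^a$ relative to an isotropic $\cI$. Let $u$ be a local automorphism of $(\cW,\cV)$ which is trivial on $2D$ and preserves $\cI$ and $\sigma$. It acts on $\cT^a$ and on $\cT^a_\sigma$ by
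\begin{equation}
\label{action}
(x,z)\mapsto(ux,z)=(x,z)\,(ux-x,-{\textstyle\frac12}\s{x,ux}).
\end{equation}
If $ux-x\in\cI$ for all the liftings $x$ of $\sigma$, then $u$ acts on $\cT^a_\sigma$ as a central element. This element is
\begin{equation}
\label{central}
{\textstyle\frac12}\tr(x^*x(1-u^{-1}))\ \text{ for }u\in G,\qquad
-{\textstyle\frac12}\tr(xx^*(u-1))\ \text{ for }u\in H.
\end{equation}

\section{Whittaker functors}

We give the definitions for $G$. The corresponding objects for $H$ will carry a prime.

\subsection{Whittaker functor for a grading}

A grading $\lambda$ is a decomposition $W=\oplus_{i\in\ZZ}W_i$ into $R$-submodules with $(W_i,W_j)=0$ for $i+j\ne0$. Equivalently, it is a cocharacter of $G$. It induces a grading of $\fg$, and $W_{\ge i}^\perp=W_{\ge1-i}$. Let $P$ be the stabilizer of the filtration $W_{\ge i}$. For $j\ge1$ let $U_j$ be the group of $u\in P$ with $(u-1)W_{\ge i}\subset W_{\ge i+j}$ for all $i$. Then $u\mapsto u-1$ identifies $U_j/U_{j+1}$ with $\fg_j$. Set $G_0=P/U_1$. A $P$-torsor gives a filtration $\cW_{\ge i}$ with quotients $\cW_i$. We keep the notation $\fg_j$ for the associated vector bundles.

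Let $\cB$ classify a point of $\Bun_G$ with a reduction to $P$. For a normal subgroup $N$ of $P$ contained in $U_1$, let $\cB_N$ classify a $P/N$-torsor on $X$, a lifting of its restriction to $2D$ to a $P$-torsor, and a trivialization of the induced $G$-torsor on $2D$. The fibre of $\cB\to\cB_N$ through a given point is the stack of torsors under $N(-2D)$, the sheaf of sections of the twisted form of $N$ which are trivial on $2D$.

Set $\bar\cB=\cB_{U_3}$. The map $q:\cB\to\bar\cB$ is an affine fibration. For $\cF\in\D^\prec(\Bun_G)$ put $\CT(\cF)=\Av_q(\cF|_\cB)$. The group stack $\cG=\Bun_{\fg_2(-2D)}$ over $\Bun_{G_0}$ acts on $\bar\cB$ by twisting, $\act(\xi,b)=\xi b$.

\begin{Def}
Let $\cC_\lambda$ classify $b\in\bar\cB$ and a section $f$ of $\fg_{-2}\otimes\Omega(2D)$. The functor $\Whit_\lambda:\D^\prec(\Bun_G)\to\D^\prec(\cC_\lambda)$ is
$$
\Whit_\lambda(\cF)=\Av\bigl(\act^*\CT(\cF)\otimes\cL_\psi(-\kappa(f,\xi))\bigr),
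$$
the average being taken over $\xi\in\cG$. We use the same notation in the presence of the parameter space $A$.
\end{Def}

This geometrizes the Fourier coefficient along $U_2$ with respect to $f$. No condition is imposed on $\lambda$ or $f$. For $D=0$ and a grading coming from a nilpotent orbit, it is the construction of (\cite{L4}, Section~2.1) up to a shift.

\begin{Lm}
\label{absorb}
Let $Y\to\cC_\lambda$ be a $\cG$-equivariant map and $\gamma:Y\to Y_0$ a $\cG$-invariant one. If a complex $Q$ on $Y$ satisfies $\act^*Q\iso Q\otimes\cL_\psi(-\kappa(f,\xi))$, then
$$
\gamma_!(Q\otimes\Whit_\lambda(\cF))\iso\gamma_!(Q\otimes\CT(\cF)).
$$
\end{Lm}
\begin{Prf}
By the projection formula, the left side is $\gamma_!\Av_{\pr}\act^*(Q\otimes\CT(\cF))$, where $\pr(\xi,y)=y$. Since $\gamma\circ\pr=\gamma\circ\act$, we may replace $\Av_{\pr}$ by $\Av_{\act}$.
\end{Prf}

\subsection{Whittaker functor for a nilpotent orbit}
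\label{orbit}

Call $f\in\fg_{-2}$ {\it non-degenerate} if $f^i:W_i\to W_{-i}$ is bijective for all $i\ge1$. A nilpotent $G$-orbit $\OO$ is determined by its Jordan type, and it contains a non-degenerate element for a grading $\lambda$, which is unique up to conjugacy (\cite{J}, Sections~1 and~3). A block of size $n$ contributes one to the ranks of $W_{n-1},W_{n-3},\dots,W_{1-n}$. Write $\rk\OO$ for the rank of $f$ over $R$, and $L$ for its centralizer in $G_0$.

An endomorphism commuting with a non-degenerate $f$ has only components of degree $\le0$. Hence $\omega_f(\xi,\xi')=\kappa(f,[\xi,\xi'])$ is a symplectic form on $\fg_1$. Write $u\in U_1$ as
\begin{equation}
\label{log}
u\equiv1+\xi_1+(\xi_2+\xi_1^2/2),\qquad\xi_i\in\fg_i,
\end{equation}
modulo terms of degree $\ge3$. Then $u\mapsto(\xi_1,\kappa(f,\xi_2))$ is a homomorphism from $U_1/U_3$ to the Heisenberg group of $(\fg_1,\omega_f)$.

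\begin{Def}
Let $D=0$. Let $\Bun_\OO$ classify a $G_0$-torsor, an everywhere non-degenerate section $f$ of $\fg_{-2}\otimes\Omega$, and an orientation of $\fg_1$. Set $\cN_\OO=\Bun_\OO\times_{\Bun_{G_0}}\cB$, with the projections
$$
\Bun_G\stackrel{\pi}{\gets}\cN_\OO\stackrel{\nu}{\to}\Bun_\OO.
$$
A $P$-torsor is a torsor under the twist of $U_1$ by the induced $G_0$-torsor. So the above homomorphism yields an $\cH(\fg_1,\omega_f)$-torsor $\cS_f$ over $\cN_\OO$. Set
$$
\Whit_\OO(\cF)=\nu_!(\pi^*\cF\otimes\theta(\cS_{-f}))[\dimrel\pi].
$$
\end{Def}

Forgetting the orientations and twisting by $\lambda(\Omega^{1/2})$, we see that $\Bun_\OO$ is a finite gerbe over $\Bun_L$. If $\OO$ is principal then $\fg_1=0$. In this case the fibre of $\Whit_\OO[-\dim\Bun_L]$ at a $k$-point of $\Bun_\OO$ is the functor $\Whit_G$ of (\cite{LL1}, Section~1), for the corresponding torsor with trivial conductor. We use this as the definition of $\Whit_G$ for the orthogonal and metaplectic groups.

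\section{Main statements}

\subsection{Arbitrary gradings}

Fix any $D$ and any grading $\lambda$ of $W$. A grading $\lambda'$ of $V$ defines a grading $M_j=\oplus_i\Hom_R(W_i,V_{i+j})$ of $M$. The subspace $J=M_{\ge1}$ is isotropic, with $J^\perp=M_{\ge0}$.

For $d\in\ZZ$ let $\cY=\cY_{\lambda',d}$ classify $b\in\bar\cB$, $b'\in\bar\cB'$, $a\in A$ and a section $m$ of $\cM_{-1}(D)$ such that
\begin{itemize}
\item[1)] $m:\cW_{i+1}\to\cV_i\otimes\Omega^{1/2}(D)$ is generically surjective for each $i\ge1$;
\item[2)] $m$ and $a$ have the same polar part in $\cM/\cM_{\ge0}$;
\item[3)] $\sum_{i\ge1}i\deg\cV_i=d$.
\end{itemize}
Condition 2) makes sense because $b,b'$ determine the filtered bundle $\cM$ on $2D$. The moment maps give a diagram
$$
\cC_\lambda\times A\stackrel{\alpha}{\gets}\cY\stackrel{\alpha'}{\to}\cC_{\lambda'},\qquad
\alpha=(b,m^*m,a),\quad\alpha'=(b',mm^*).
$$

If $(b,b')$ is lifted to $\cB\times\cB'$, then $m$ is a reduction of $\cT^a$ relative to $\cJ$, and we get an $\cH(\cM_0)$-torsor $\cT^a_m$. By (\ref{central}), the sheaf $(U_2\times U_2')(-2D)$ acts on it through $(\fg_2\oplus\fh_2)(-2D)$, by the character
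\begin{equation}
\label{char}
(\xi,\eta)\mapsto\kappa(m^*m,\xi)-\kappa(mm^*,\eta).
\end{equation}
Any two liftings are locally isomorphic, and their automorphisms lie in $(U_3\times U'_3)(-2D)$. So $\cT^a_m$ is defined over $\cY$.

We orient $\cM_0$ by reduction from the bundle $\oplus_j\cM_j$ attached to the split torsors. On $\Bun_P\times\Bun_{P'}$ this agrees with the orientation coming from $\cM$: the two differ by a $\mu_2$-torsor, which descends to $\Bun_{G_0}\times\Bun_{H_0}$ and is trivial on the split torsors. Define a complex on $\cY$ by
$$
\vartheta=\theta(\cT^a_m)[-\chi(\cM_{\ge1})].
$$
It transforms under $\cG\times\cG'$ by the character (\ref{char}).

\begin{Th}
\label{Th1}
Let $\cF\in\D^-(\Bun_H)_!$. Over any open substack of finite type of $\cC_\lambda\times A$, the complex $\Whit_\lambda(F(\cF))$ has a finite filtration, functorial in $\cF$, with graded pieces
$$
\alpha_!\bigl(\vartheta\otimes\alpha'^*\Whit_{\lambda'}(\cF)\bigr)[\dim\Bun_G-2\dimrel q'].
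$$
They are indexed by the pairs $(\lambda',d)$, with $\lambda'$ taken up to $H$-conjugacy. They are ordered by decreasing $r(\lambda')=\sum_{i\ge1}i\dim_kV_i$, and then by increasing $d$.
\end{Th}

We will deduce this from a statement about kernels. Let $\tilde\cY=\cY\times_{\bar\cB'}\cB'$ and $S=\bar\cB\times\Bun_H\times A$. Write $\beta$ for the natural map to $S$ from $\tilde\cY$, and from each of the stacks introduced below.

\begin{Pp}
\label{kernel}
Over any open substack of finite type of $S$, the complex $\Av_q\Theta$ has a finite filtration with graded pieces $\beta_!(\vartheta|_{\tilde\cY})$, indexed and ordered as in Theorem~\ref{Th1}.
\end{Pp}

The proof takes four lemmas. Let $I\subset M$ consist of the maps vanishing on $W_{\ge0}$. It is isotropic and stable under $P\times H$, and $M/I^\perp=\Hom_R(W_{\ge1},V)$. Let $\cX$ be the stack $\cR_\cI$ over $\cB\times\Bun_H\times A$. Its fibres classify the maps
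$$
\sigma:\cW_{\ge1}\to\cV\otimes\Omega^{1/2}(D)
$$
with polar part prescribed by $a$. By Proposition~\ref{models}, $q_!\Theta\iso\beta_!\theta_\cI$. Let $\cX^0\subset\cX$ be the closed substack where $\sigma(\cW_{\ge1})$ is orthogonal to $\sigma(\cW_{\ge2})$.

\begin{Lm}
\label{gram}
The complex $\beta_!(\theta_\cI|_{\cX-\cX^0})$ vanishes.
\end{Lm}
\begin{Prf}
Let $\fz$ be the space of $\xi\in\fg_{\ge3}$ vanishing on $W_{\ge0}$. It is the intersection of $\fg$ with the sum of the $\Hom_R(W_{-i},W_j)$ for $i,j\ge1$ and $i+j\ge3$. The group $Z=1+\fz$ is isomorphic to $\fz$, normal in $P$, and contained in $U_3$. It acts trivially on $M/I$. So $\cX-\cX^0$ is the inverse image of a stack over $\cB_Z\times\Bun_H\times A$, and $\beta$ factors through the latter.

Consider a fibre of the projection to that stack. It is isomorphic to $\Bun_{\fz(-2D)}$. The bundle $\cI^\perp/\cI$ is constant on it, and so is its orientation, since the fibre has no non-trivial $\mu_2$-torsor. By (\ref{central}), $\theta_\cI$ is there a constant complex tensored by $\cL_\psi(\kappa(x^*x,\xi))$, where $x$ lifts $\sigma$ locally. The linear form $\kappa(x^*x,\cdot)$ is zero on $\fz$ exactly when $(xW_{\ge1},xW_{\ge2})=0$. We conclude by (O).
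\end{Prf}

Given $\lambda'$, consider the following condition on $x\in M$:
\begin{itemize}
\item[$(*)$] $x(W_{\ge i+1})\subset V_{\ge i}$ for $i\ge0$, and the induced map $W_{i+1}\to V_i$ is surjective for $i\ge1$.
\end{itemize}
It depends only on the class of $x$ modulo $I^\perp+J^\perp$. Let $\cX_{\lambda',d}$ classify a point of $\cX$ and a reduction of $\cV$ to $P'$, satisfying 3), such that $\sigma$ satisfies $(*)$ at the generic point of $X$. It maps to $\cX^0$.

\begin{Lm}
\label{strata}
Over an open substack of finite type of $S$, only finitely many $\cX_{\lambda',d}$ are non-empty. They map by representable proper bijections onto the strata of a stratification of $\cX^0$. For the order of Theorem~\ref{Th1}, each initial union of strata is open.
\end{Lm}
\begin{Prf}
At a geometric point of $\cX^0$, condition $(*)$ forces $\cV_{\ge i}\otimes\Omega^{1/2}(D)$, for $i\ge1$, to be the saturation of $\sigma(\cW_{\ge i+1})$. The rest of the filtration is then given by $\cV_{\ge1-i}=\cV_{\ge i}^\perp$. By the definition of $\cX^0$, these saturations are isotropic and orthogonal to $\sigma(\cW_{\ge1})$. So each point has exactly one preimage in the union of the $\cX_{\lambda',d}$.

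Consider a map of vector bundles $\cE\to\cE'$ on $T\times X$, with $T$ of finite type. Its generic rank on the fibres is lower semicontinuous. Suppose it constant, equal to $n$. Let $Q_e$ be the scheme of subsheaves of $\cE'$ of rank $n$ and degree $e$ containing the image. It is closed in a Quot scheme, hence proper over $T$, and it is empty for $e\gg0$. The locus where the saturated image has degree $\ge e$ is the union of the images of the $Q_{e'}$ for $e'\ge e$, so it is closed. This degree is also bounded below, the image being a quotient of $\cE$. Where it equals $e$, the fibre of $Q_e$ has one point, which is a subbundle.

Apply this to the restrictions of $\sigma$ to the $\cW_{\ge i+1}$, and to each factor of $R$. The sums of the ranks and of the degrees of the $\cV_{\ge i}$, $i\geq 1$, are $r(\lambda')$ and $d$. By semicontinuity, each rank is locally constant where the first sum is constant, and each degree is locally constant where both sums are. The lemma follows.
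\end{Prf}

Fix $(\lambda',d)$. We now pass from $I$ to $J$. Let $\cX'$ be the substack of $\cR_\cJ$, over $\cB\times\cB'\times A$, defined by 3) and by $(*)$ at the generic point of $X$. A point of $\cX'$ thus contains a section $m$ of $(\cM/\cM_{\ge0})(D)$.

\begin{Lm}
\label{change}
There is an isomorphism $\beta_!(\theta_\cI|_{\cX_{\lambda',d}})\iso\beta_!(\theta_\cJ|_{\cX'})$.
\end{Lm}
\begin{Prf}
Let $I_0=I\cap J$. Over $\cB\times\cB'\times A$ we have maps $\cR_\cI\to\cR_{\cI_0}\gets\cR_\cJ$. Apply Proposition~\ref{models} over $\cR_{\cI_0}$ to the isotropic subbundles $\cI/\cI_0$ and $\cJ/\cI_0$ of $\cI_0^\perp/\cI_0$. It shows that the direct images of $\theta_\cI$ and $\theta_\cJ$ are both isomorphic to $\theta_{\cI_0}$. Since $I_0^\perp=I^\perp+J^\perp$, the stacks $\cX_{\lambda',d}$ and $\cX'$ are the preimages of the same locally closed substack of $\cR_{\cI_0}$. Now use base change.
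\end{Prf}

Let $\cX'_1\subset\cX'$ be the closed substack where $m$ is a section of $\cM_{-1}(D)$.

\begin{Lm}
\label{kill}
The complex $\beta_!(\theta_\cJ|_{\cX'-\cX'_1})$ vanishes.
\end{Lm}
\begin{Prf}
Stratify $\cX'-\cX'_1$ by the substacks $\cX'_j$, $j\ge2$, where $m$ is a section of $(\cM_{\ge-j}/\cM_{\ge0})(D)$ with non-zero image in $\cM_{-j}(D)$. Take a $k$-point of $\cX'_j$. Trivialize the torsors at a geometric generic point of $X$, and lift $m$ there to $x\in M_{\ge-j}$.

Let $w\in W_i$ and $w'\in W_l$, with $i\ge l$ and $i+l\ge j+2$. Then $i\ge1$, so $xw\in V_{\ge i-1}$ by $(*)$, while $xw'\in V_{\ge l-j}$. Hence $(xw,xw')=0$. This shows that $x^*x\in\fg_{\ge-j-1}$.

Next choose $l$ and $w'\in W_l$ such that $xw'$ has a non-zero component in $V_{l-j}$. Since $j\geq 2$, condition $(*)$ forces $l\le0$. So $j-l\ge1$, and $x$ induces a surjection $W_{j-l+1}\to V_{j-l}$. Thus $(xw,xw')\ne0$ for some $w\in W_{j-l+1}$. This shows that the component $\mu$ of $x^*x$ in $\fg_{-j-1}$ is not zero. It does not depend on the lifting $x$, so it is a section of $\fg_{-j-1}\otimes\Omega(2D)$.

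The group $U_{j+1}$ is contained in $U_3$ and acts trivially on $M_{\ge-j}/J$. As in Lemma~\ref{gram}, the restriction of $\beta$ to $\cX'_j$ therefore factors through a map whose fibres classify the torsors under $U_{j+1}(-2D)$. Such a fibre is an affine fibration over $\Bun_{\fg_{j+1}(-2D)}$. By (\ref{central}), $\theta_\cJ$ is there a constant complex tensored by $\cL_\psi(\kappa(\mu,\xi))$. Since $\mu\neq0$, its cohomology vanishes by (O).
\end{Prf}

Now $\cX'_1=\cB\times_{\bar\cB}\tilde\cY$, and the restriction of $\theta_\cJ$ to it is the inverse image of $\vartheta$. Its direct image to $\tilde\cY$ is $\vartheta[-2\dimrel q]$. Hence Lemmas~\ref{gram}--\ref{kill} prove Proposition~\ref{kernel}.

\medskip
\begin{Prf}{\it of Theorem~\ref{Th1}.}
By Proposition~\ref{kernel}, $\CT(F(\cF))$ is filtered by the direct images of $\vartheta\otimes\cF[\dim\Bun_G]$ under the $\cG$-equivariant maps $\tilde\cY\to\bar\cB\times A$. To obtain $\Whit_\lambda$ we add the variable $f$ and average over $\cG$. By (\ref{char}), this amounts to tensoring by the average of $\cL_\psi(\kappa(m^*m-f,\xi))$, which by (O) is the constant sheaf on the locus $f=m^*m$. So the graded pieces of $\Whit_\lambda(F(\cF))$ are
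\begin{equation}
\label{piece}
\tilde\alpha_!(\vartheta\otimes\cF)[\dim\Bun_G],
\end{equation}
where $\tilde\alpha$ is the composition $\tilde\cY\to\cY\to\cC_\lambda\times A$. The direct image under the first arrow replaces $\cF$ by $\CT'(\cF)[-2\dimrel q']$. By (\ref{char}) and Lemma~\ref{absorb} we may then replace $\CT'(\cF)$ by $\Whit_{\lambda'}(\cF)$.

These direct images are well defined. Indeed, $\tilde\cY$ is of finite type over $S$ by Lemma~\ref{strata}, and $\cF$ is extended by zero from a substack of finite type. So, locally on $\cC_\lambda\times A$, all the complexes involved are extended by zero from substacks of finite type.
\end{Prf}

\begin{Rem}
Here are three examples with $D=0$.

(i) Let $R=k$ and $W=W_4\oplus W_0\oplus W_{-4}$. Then $\Whit_\lambda$ is a constant term. The gradings that occur are $V=V_3\oplus V_0\oplus V_{-3}$ with $\dim V_3\le\dim W_4$, and $\Whit_{\lambda'}$ is again a constant term. We get a geometric form of Kudla's filtration. If the constant terms of $\cF$ vanish for $V_3\ne0$, only a theta lift of $\cF$ to the isometry group of $W_0$ remains. This is the tower property of Rallis.

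(ii) Take $(\GL_n,\GL_{n+1})$, the principal grading, and $f$ generically non-degenerate. The graded data in the fibre of $\alpha$ are the chains of line bundles $\cW_{i+1}\subset\cV_i\otimes\Omega^{1/2}\subset\cW_{i-1}\otimes\Omega$ interlacing $f$. This is the pattern of the branching rule from $\GL_{n+1}$ to $\GL_n$.

(iii) The filtration does not split in general. Take $(\GL_1,\GL_1)$, with the two factors of $W$ in degrees $\pm2$, so that $\Whit_\lambda$ is the identity. The stalks of $\Theta$ have dimension one. The two graded pieces come from the decomposition of a vector space into the origin and its complement, and their total dimension is three whenever this space is non-zero.
\end{Rem}

\subsection{From $\OO'$ to $\OO$}

Let $D=0$, and write $\cT_m$ for $\cT^a_m$. We first make this torsor explicit. Put $f=m^*m$ and $f'=mm^*$. For the split torsors, $\cT_m$ is trivialized by $(m,0)$. Give $(u,u')\in U_1\times U_1'$ the coordinates $\xi_i,\eta_i$ of (\ref{log}). By (\ref{action}), it acts on this trivial torsor by left multiplication by
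\begin{equation}
\label{hom}
\bigl(\eta_1m-m\xi_1,\ \kappa(f,\xi_2)-\kappa(f',\eta_2)\bigr)\in\cH(\cM_0).
\end{equation}
The quadratic terms drop out because $\s{m,\zeta^2m}=-\s{\zeta m,\zeta m}=0$ for $\zeta\in\fg\oplus\fh$. So (\ref{hom}) is a homomorphism, and in general $\cT_m$ is induced by it from $(b,b')$.

Let $\lambda$ be the grading of a nilpotent orbit $\OO\subset\fg$. If $\rk\OO\le\rk V$, let $\OO'\subset\fh$ be the orbit obtained by shortening each Jordan block by one and adding $\rk V-\rk\OO$ blocks of size one. Let $H^\flat$ be the isometry group of a space of the same kind as $V$ and of rank $\rk V-\rk\OO$.

\begin{Lm}
\label{linear}
Fix a point of $\Bun_\OO$ with values in any scheme. Consider the pairs formed by a graded bundle $\oplus\cV_i$, of any type $\lambda'$, and a section $m$ of $\cM_{-1}$ satisfying {\rm1)} and $m^*m=f$.

{\rm(i)} There is no such pair if $\rk\OO>\rk V$. Otherwise $\cV^\flat=\Ker(m^*|_{\cV_0})$ identifies the groupoid of pairs with that of $H^\flat$-torsors, and $f'=mm^*$ is everywhere non-degenerate of type $\OO'$.

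{\rm(ii)} Let $\cW^\flat=\Ker(f|_{\cW_0})$ and $\cM^\flat=\HOM_R(\cW^\flat,\cV^\flat)\otimes\Omega^{1/2}$. The map $(\xi,\eta,y)\mapsto\eta m-m\xi+y$ is an isometry
\begin{equation}
\label{decomp}
(\fg_1,\omega_f)\oplus(\fh_1,\omega_{-f'})\oplus\cM^\flat\iso\cM_0.
\end{equation}

{\rm(iii)} The maps $\eta\mapsto\eta m$ and $y\mapsto m^*y+y^*m$ give an exact sequence of graded bundles
$$
0\to\fh^\flat\to\fh_{\le0}\to\cM_{\le-1}\to\fg_{\le-2}\otimes\Omega\to0.
$$
\end{Lm}
\begin{Prf}
We omit the twists by powers of $\Omega^{1/2}$.

(i) For $i\ge0$ the map $f$ embeds $\cW_{i+1}$ as a subbundle, hence so does $m$. By 1), $m:\cW_{i+1}\to\cV_i$ is then an isomorphism for $i\ge1$. For $i=0$ it is an isometric embedding for the non-degenerate form $(w,fw')$, so $\cV_0=m(\cW_1)\oplus\cV^\flat$. On $\cV_{\ge1}$ we must have $m^*=fm^{-1}$, which determines $m$ on $\cW_{\le0}$.

Conversely, for any $\cV^\flat$ these formulas define a pair. Indeed, $m^*m=f$ holds on $\cW_{\ge1}$, hence everywhere by skew-symmetry. The map $m$ identifies $\cW/\Ker f$ with the orthogonal complement of $\cV^\flat$, and $f'm=mf$. This gives the rank of $\cV^\flat$ and the Jordan type of $f'$. The relation $m^*f'^im=f^{i+1}$ shows that $f'$ is non-degenerate.

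(ii) Taking commutators in (\ref{hom}) shows that the map is isometric on $\fg_1\oplus\fh_1$. We have an orthogonal decomposition $\cW_0=f(\cW_2)\oplus\cW^\flat$, and $f(\cW_2)=m^*(\cV_1)$. So $y\in\cM^\flat$ satisfies $m^*y=0$ and $ym^*=0$, and it is orthogonal to the first two summands. It remains to compare ranks. Let $w_i,v_i$ be the ranks over $R$ of $W_i,V_i$. The ranks of $\cM_0$, $\fg_1$ and $\fh_1$, divided by $\dim R$, are
$$
w_0v_0+2\sum_{i\ge1}w_iw_{i+1},\qquad\sum_{i\ge0}w_iw_{i+1},\qquad v_0w_2+\sum_{i\ge2}w_iw_{i+1}.
$$
The first exceeds the sum of the others by $(w_0-w_2)(v_0-w_1)$, as required.

(iii) Argue on the fibres. Let $y\in M_{\le-1}$ satisfy $m^*y+y^*m=0$. Then $y(\Ker m)$ lies in $\Ker m^*=V^\flat\subset V_0$. As $\Ker m\subset W_{\le0}$, we get $y(\Ker m)=0$. So $y=\eta m$ for a map $\eta$ on $m(W)$, and the equation says that $\eta$ is skew. Since $m(W)$ is non-degenerate, $\eta$ extends to an element of $\fh_{\le0}$, uniquely modulo $\fh^\flat$.

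The last map is dual, up to a non-zero scalar, to $\xi\mapsto m\xi$ on $\fg_{\ge2}$. If $m\xi=0$ then $f\xi=0$, and $\xi f=0$ by adjunction. So $\xi$ commutes with $f$, hence vanishes.
\end{Prf}

Let $\cZ$ classify a point of $\Bun_\OO$, a point of $\Bun_{\OO'}$, and a section $m$ of $\cM_{-1}$ satisfying 1), $m^*m=f$ and $mm^*=f'$. By the lemma, $\cZ$ is a finite gerbe over $\Bun_\OO\times\Bun_{H^\flat}$. Orient $\cM^\flat$ so that (\ref{decomp}) respects the orientations. For the projections $\Bun_\OO\stackrel{\gamma}{\gets}\cZ\stackrel{\gamma'}{\to}\Bun_{\OO'}$ set
$$
F^\flat(\cK)=\gamma_!(\theta(\cM^\flat)\otimes\gamma'^*\cK)[\dimrel\gamma'].
$$
Thus $F^\flat$ restricts $\cK$ and then applies the theta lifting for the dual pair attached to $(V^\flat,W^\flat)$. As in Theorem~\ref{Th1}, we use it only when the support of $\gamma'^*\cK$ is of finite type over $\Bun_\OO$.

\begin{Th}
\label{Th2}
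Let $\OO\subset\fg$ be any nilpotent orbit. If $\rk\OO>\rk V$, then $\Whit_\OO\circ F=0$. Otherwise there is an isomorphism
$$
\Whit_\OO\circ F\iso F^\flat\circ\Whit_{\OO'}
$$
of functors $\D^-(\Bun_H)_!\to\D^\prec(\Bun_\OO)$.
\end{Th}

Let $\bar\cN=\Bun_\OO\times_{\Bun_{G_0}}\bar\cB$, with its projection $\bar\nu$ to $\Bun_\OO$. It maps to $\cC_\lambda$ and carries the torsors $\cS_{\pm f}$. We need an orthogonality relation.

\begin{Lm}
\label{orth}
One has $\Av_{\bar\nu}(\theta(\cS_f)\otimes\theta(\cS_{-f}))\iso\Qlb$.
\end{Lm}
\begin{Prf}
The diagonal $\Delta$ is lagrangian in $(\fg_1,\omega_f)\oplus(\fg_1,\omega_{-f})$, and the orientation of this sum is $\det\RG(X,\Delta)$. The torsor induced from $(\cS_f,\cS_{-f})$ comes from the homomorphism $u\mapsto((\xi_1,\xi_1),0)$, hence from a $\Delta$-torsor $\tau$. Its reductions to $\Delta\times\Omega$ are the $v\in\Hom(\Delta,\Omega)$, and the corresponding $\Omega$-torsor has class $\pm\s{v,\tau}$. By Proposition~\ref{models}, the tensor product is the integral of $\cL_\psi(\pm\s{v,\tau})$ over $v$, with no shift because $\chi(\Delta)=0$. Average over $\tau$ first and apply (O).
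\end{Prf}

\begin{Prf}{\it of Theorem~\ref{Th2}.}
Set $e=\dimrel\nu$ and $e'=\dimrel\nu'$. By Lemma~\ref{absorb},
$$
\Whit_\OO(F(\cF))\iso\Av_{\bar\nu}\bigl(\theta(\cS_{-f})\otimes\Whit_\lambda(F(\cF))\bigr)[\dimrel\pi-2e].
$$
By Lemma~\ref{linear}(i), over a connected component of $\bar\cN$ all the pieces (\ref{piece}) vanish except at most one, and all of them vanish if $\rk\OO>\rk V$. In the other case the maps of the filtration identify $\Whit_\lambda(F(\cF))$ with the remaining piece. These maps come from open and closed immersions, so they are defined over the whole component.

Up to a $\mu_2$-gerbe, which does not affect the direct image, the inverse image of $\tilde\cY$ over $\bar\cN$ is
$$
\bar\cN\times_{\Bun_\OO}\cZ\times_{\Bun_{\OO'}}\cN_{\OO'}.
$$
By (\ref{hom}), (\ref{decomp}) and Proposition~\ref{models}(ii), on this stack
$$
\vartheta\iso\theta(\cS_f)\otimes\theta(\cM^\flat)\otimes\theta(\cS_{-f'})[-\chi(\cM_{\ge1})].
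$$
Lemma~\ref{orth} removes the first factor, and integration along $\nu'$ produces $\Whit_{\OO'}(\cF)$. Writing $d_G=\dim\Bun_G$ and so on, we obtain $\gamma_!(\theta(\cM^\flat)\otimes\gamma'^*\Whit_{\OO'}(\cF))$ shifted by
$$
(\dimrel\pi-2e)+d_G-\chi(\cM_{\ge1})-\dimrel\pi'.
$$

Here $\dimrel\pi=e+d_L-d_G$ and $\dimrel\pi'=e'+d_{L'}-d_H$. Since $\chi(\fg_1)=0$, we have $\chi(\fg_{\le-2}\otimes\Omega)=e$. Also $\chi(\fh_{\le0})=e'-d_H$. So Lemma~\ref{linear}(iii) gives
$$
-\chi(\cM_{\ge1})=\chi(\cM_{\le-1})=e+e'-d_H+d_{H^\flat}.
$$
The total shift is $d_L+d_{H^\flat}-d_{L'}=\dimrel\gamma'$.
\end{Prf}

\subsection{The principal orbit}
\label{principal}

Let $\OO$ be principal, and let $t$ be the size of its largest Jordan block. Then $\rk\OO=t-1$. For $\rk V\ge t-1$ the orbit $\OO'$ is the hook $(t-1,1,\dots,1)$. By Theorem~\ref{Th2}, $\Whit_G\circ F$ is then obtained by integrating $\theta(\cM^\flat)\otimes\Whit_{\OO'}$ over $\Bun_{H^\flat}$. In other words, it is a Bessel or Fourier--Jacobi period. The extreme cases are as follows, a tilde denoting the metaplectic group.

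\begin{Cor}
If $\rk V<t-1$, then $\Whit_G\circ F=0$. One has $\Whit_G\circ F\iso\Whit_H$ when $(H,G)$ is one of
$$
(\on{O}_{2n-1},\widetilde{\Sp}_{2n}),\quad(\SO_{2n},\Sp_{2n}),\quad(\widetilde{\Sp}_{2n},\SO_{2n+1}),
$$
$$
(\Sp_{2n},\SO_{2n+2}),\quad(\GL_n,\GL_{n+1}).
$$
The torsors with trivial conductor are matched by Lemma~\ref{linear}.
\end{Cor}
\begin{Prf}
Take the fibre of Theorem~\ref{Th2} at a point of $\Bun_\OO$. In the five cases $\OO'$ is principal and $\cM^\flat=0$. Except in the second case, $H^\flat$ is trivial, so the fibre of $\gamma$ is a point up to a finite gerbe acting trivially on the integrand. In the second case $\cV^\flat$ has rank one. Base change to $\Bun_{\SO_{2n}}$ adds a trivialization of $\det\cV$, which determines $\cV^\flat$ up to a unique isomorphism, so the fibre is again a point. In all cases $\dimrel\gamma'=d_L-d_{L'}$, which matches the normalization at the end of Section~\ref{orbit}.
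\end{Prf}

The second, fourth and fifth cases are the three theorems of \cite{LL1}.

\subsection{Non-vanishing}

Let $\lambda$ be the grading of $\OO$. Say that $(b,f)\in\cC_\lambda$ is {\it of type $\OO$} if $f$ is non-degenerate at the generic point of $X$. Following \cite{L4}, we consider the set $\WF(\cK)$ of orbits $\OO$ such that $\Whit_\lambda(\cK)$ has a non-zero stalk at a point of type $\OO$.

A point $(b',f')$ of type $\OO'$ will be called {\it admissible} without further condition, except when $G$ is orthogonal and $\OO$ has no block of size one. In that case we require the divisor of $\det(f':\cV_1\to\cV_{-1}\otimes\Omega)$ to be divisible by $2$.

\begin{Th}
\label{Th3}
Let $\cF\in\D^-(\Bun_H)_!$.

{\rm(i)} For any $D$, if $\OO\in\WF(F(\cF))$ then $\rk\OO\le\rk V$ and $\OO'\in\WF(\cF)$.

{\rm(ii)} Let $D=0$ and $\rk\OO=\rk V$. Then $\OO\in\WF(F(\cF))$ if and only if $\Whit_{\lambda'}(\cF)$ has a non-zero stalk at an admissible point of type $\OO'$.
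\end{Th}
\begin{Prf}
The argument of Lemma~\ref{linear}(i) applies at the generic point of $X$. It shows that if $\alpha(y)$ is of type $\OO$, then $\alpha'(y)$ is of type $\OO'$. With Theorem~\ref{Th1} this gives (i). In the exceptional case $m^*:\cV_1\to\cW_0\otimes\Omega^{1/2}$ is generically bijective, and the divisor of $\det f'$ is twice that of $\det m^*$. So $\alpha'(y)$ is admissible, and the condition in (ii) is necessary.

Conversely, on the points of type $\OO'$ the integer $d=\sum_{i\ge1}i\deg\cV_i$ is bounded above, because $f'^i:\cV_i\to\cV_{-i}\otimes\Omega^i$ is injective. Among the admissible points with a non-zero stalk, choose $(b'_0,f')$ with $d$ maximal.

\Step{1} {\it Construction of $\cW$ and $m$.} Set $\cW_{i+1}=\cV_i\otimes\Omega^{1/2}$ for $i\ge0$, and define the $\cW_i$ with $i<0$ by duality. The bundle $\cV_1\otimes\Omega^{-1/2}$ carries the form $(f'v,v')$, which is generically non-degenerate and of the same kind as the form on $W$. Add an orthogonal summand to its generic fibre so as to reach the rank of $W_0$. In the orthogonal case we can make the discriminant of the sum have even valuation everywhere, by the choice of the summand if it is non-zero, and by admissibility otherwise.

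Let $\cW_0$ be a maximal integral lattice in this space containing $\cV_1\otimes\Omega^{-1/2}$. At each point of $X$, the quotient of the dual lattice by $\cW_0$ is an anisotropic space over the residue field. As $k$ is algebraically closed, it is zero unless the form is orthogonal. In the orthogonal case its dimension is at most one and even, so it is zero as well. Thus the form on $\cW_0$ is non-degenerate.

Define $m$ to be the identity on $\cW_{\ge1}$. Define it on $\cW_{\le0}$ by requiring that $m^*$ be $f'$ on $\cV_{\ge2}$ and the inclusion into $\cW_0\otimes\Omega^{1/2}$ on $\cV_1$. Then $mm^*=f'$. The section $f=m^*m$ is of type $\OO$, because $f^i=m^*f'^{i-1}m$.

\Step{2} {\it Reduction to one piece.} Let $b\in\bar\cB$ lift $\oplus\cW_i$. A point of any $\cY_{\lambda',\tilde d}$ above $(b,f)$ gives generically bijective maps $\cV_i\to\tilde\cV_i$ for $i\ge0$. For $i=0$ the map is an isometry of non-degenerate bundles, hence an isomorphism. So $\tilde d\ge d$, and for $\tilde d=d$ the graded data are uniquely isomorphic to $(\oplus\cV_i,m)$. The pieces with $\tilde d>d$ have zero stalk, by the maximality of $d$. By Theorem~\ref{Th1}, the stalk of $\Whit_\lambda(F(\cF))$ at $(b,f)$ is therefore, up to a shift, the integral of $\vartheta\otimes\Whit_{\lambda'}(\cF)$ over the liftings $b'\in\bar\cB'$ of $\oplus\cV_i$.

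\Step{3} {\it Choice of $b$.} Let $\cI\subset\cM_0$ be the isotropic subbundle of maps vanishing on $\cW_{\ge0}$. Since $m$ is bijective on $\cW_{\ge1}$, the maps $\xi\mapsto m\xi$ and $\eta\mapsto\eta m$ induce isomorphisms
$$
\fg_1\iso\cM_0/\cI,\qquad\fh_1\iso\cM_0/\cI^\perp.
$$
By the first one and (\ref{hom}), we can choose $b$ so that for $b'=b'_0$ the $\cM_0/\cI$-torsor induced by $\cT_m$ is trivial. Now express $\vartheta$ by Proposition~\ref{models}(i). The integral becomes one over the pairs $(b',\sigma)$, where $\sigma$ trivializes the induced $\cM_0/\cI^\perp$-torsor. By the second isomorphism, $\sigma$ amounts to an identification of the $\fh_1$-torsors of $b'$ and $b'_0$. So the pairs form the stack $\Bun_{\fh_2}$ of twists of $b'_0$. In the metaplectic case there is in addition a $\mu_2$ of automorphisms, which acts trivially on the integrand.

On this stack $\theta_\cI$ and $\Whit_{\lambda'}(\cF)$ transform by opposite characters, so their product is constant. At $b'_0$ the second factor is non-zero by assumption. The first has rank one, because the underlying $\cI^\perp/\cI$-torsor is trivial. Hence the integral is not zero.
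\end{Prf}

\begin{Rem}
Part (ii) applies to a given orbit $\OO'\subset\fh$ as soon as $\rk W-\rk V$ is at least its number of Jordan blocks. Taking $\OO'=0$, we see that for $\rk W\ge2\rk V$ the unramified lift of a non-zero complex is never zero.
\end{Rem}

\end{document}
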